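# A short proof that $\mathcal L(\ell_p\oplus\ell_q)$ has $2^{\mathfrak c}$ closed ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeman, Schlumprecht and Zsák proved that $\mathcal L(X,Y)$ has $2^{\mathfrak c}$ closed ideals for a class of pairs that includes $(\ell_p,\ell_q)$, $1<p<q<\infty$. We give a short elementary proof of their theorem under weaker hypotheses. It needs neither Rosenthal's theorem on the spaces $X_{p,w}$ nor Dvoretzky's theorem. The same scheme gives their companion theorem on Euclidean blocks, without random matrices.

## 1. Introduction

An *ideal* of $\mathcal L(X,Y)$ is a subspace $\mathcal J$ such that $ASB\in\mathcal J$ whenever $S\in\mathcal J$, $A\in\mathcal L(Y)$ and $B\in\mathcal L(X)$. Scalars may be real or complex, and $p'$ denotes the exponent conjugate to $p$.

### Known results

Answering a question of Pietsch, Schlumprecht and Zsák [SZ] found $\mathfrak c$ closed ideals in $\mathcal L(\ell_p,\ell_q)$ for $1<p<q<\infty$. Freeman, Schlumprecht and Zsák [FSZ1] did the same for $\mathcal L(\ell_p,c_0)$. Johnson and Schechtman [JS] proved that $\mathcal L(L_p)$ has $2^{\mathfrak c}$ closed ideals for $1<p\ne2<\infty$.

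Freeman, Schlumprecht and Zsák [FSZ2] then obtained $2^{\mathfrak c}$ closed ideals in $\mathcal L(X,Y)$ in the following two situations. We use the numbering of the arXiv version.

* **[FSZ2, Theorem 5].** Let $1<p\le r<2$ and $r<q<\infty$. The space $X$ is an unconditional sum of finite-dimensional spaces $E_n$ with a lower $\ell_r$-estimate, and the $E_n$ contain uniformly complemented, uniformly isomorphic copies of the spaces $\ell_p^k$. The space $Y$ is an unconditional sum of nonzero finite-dimensional spaces with an upper $\ell_q$-estimate.
* **[FSZ2, Theorem 11].** Let $1\le r<q\le\infty$. The space $X$ has an unconditional decomposition $(\ell_2^k)_k$ with a lower $\ell_r$-estimate, and $Y$ has an unconditional decomposition $(\ell_\infty^k)_k$ with an upper $\ell_q$-estimate.

The first is their main theorem, and it gives the result for $\ell_p\oplus\ell_q$. Theirs is the only previous proof of it that I know.

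### Statements

Say that a Banach space $X$ has *property $(p,r)$* if there are operators $U_k:\ell_p^k\to X$ and $V_k:X\to\ell_p^k$, $k\in\mathbb N$, and a constant $C$ such that
$$
V_kU_k=\mathrm{Id},\qquad V_kU_l=0\ \ (k\ne l),\qquad \|U_k\|\le C,\qquad \Big(\sum_k\|V_kx\|^r\Big)^{1/r}\le C\|x\|. \tag{1}
$$

An operator $S$ is *finitely strictly singular* (FSS) if, for each $\varepsilon>0$, every subspace of sufficiently large dimension contains a unit vector $x$ with $\|Sx\|<\varepsilon$.

**Theorem A.** *Let $1<p\le r<2$ and $r<q<\infty$. Suppose that $X$ has property $(p,r)$ and that the Banach space $Y$ contains unit vectors $y_1,y_2,\dots$ satisfying*
$$
\Big\|\sum a_jy_j\Big\|\le C\Big(\sum|a_j|^q\Big)^{1/q} \tag{2}
$$
*for all finitely supported scalar sequences. Then $\mathcal L(X,Y)$ contains $2^{\mathfrak c}$ pairwise incomparable closed ideals, all consisting of FSS operators.*

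**Theorem B.** *Let $1\le r<q\le\infty$. Suppose that $X$ has property $(2,r)$ and that $Y$ contains subspaces $F_k$, uniformly isomorphic to $\ell_\infty^k$, such that $\|\sum w_k\|\le C\|(\|w_k\|)_k\|_q$ for all finite sums with $w_k\in F_k$. Then the same conclusion holds.*

Theorem A contains [FSZ2, Theorem 5]. Indeed, the $E_n$ are finite-dimensional and $\ell_p^k$ is $1$-complemented in $\ell_p^l$ for $l\ge k$, so the copies of $\ell_p^k$ can be taken in distinct $E_n$. The lower estimate then gives (1). Choosing one unit vector from each summand of $Y$ gives (2). Theorem B plainly contains [FSZ2, Theorem 11].

### What is new

The proof of [FSZ2, Theorem 5] uses:

* Rosenthal's isomorphism and complementation theorem [R];
* Dvoretzky's theorem and the cotype of $L_p$;
* two lemmas from [SZ], on lower fundamental functions and on flat vectors;
* a lemma counting large coordinates, followed by a recursive selection of nested infinite sets [FSZ2, Lemma 3 and Proposition 2].

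Two changes make these unnecessary.

1. Our operators factor through an inclusion $\ell_u\to\ell_q$, rather than through Euclidean blocks. So $Y$ need not supply Euclidean subspaces, and the estimate for flat vectors is just $\|a\|_q\le\|a\|_u^{u/q}\|a\|_\infty^{1-u/q}$.
2. We put random signs on the functionals rather than on the vectors. The counting and selection arguments then reduce to the single estimate (8), which treats earlier and later blocks together. It needs only upper bounds for signed sums, which we prove directly.

The hypotheses are also weaker. No unconditionality is assumed, and $Y$ needs only one sequence satisfying (2). Thus Theorem A applies directly to $X=Y=\ell_p\oplus\ell_q$ and to $X=Y=L_p$ when $p<2$.

We keep two ideas from [SZ, FSZ1, FSZ2]: the use of Rosenthal's three-valued random variables, and the separation of ideals by showing that test vectors have flat images on average.

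Beyond elementary inequalities, the proofs of Theorems A and B quote two classical facts.

* There are $2^{\mathfrak c}$ free ultrafilters on $\mathbb N$ [P].
* The FSS operators form a closed operator ideal containing the inclusions $\ell_u\to c_0$, $1\le u<\infty$ [M]. This is used only for the FSS assertion.

We write $a\lesssim b$ if $a\le C'b$ with $C'$ depending only on the exponents and on the constants in the hypotheses.

## 2. From an average to $2^{\mathfrak c}$ ideals

Let $\mathbb N$ be partitioned into finite sets $I_n$ of sizes $d_n\ge1$. For $N\subset\mathbb N$ put $I_N=\bigcup_{n\in N}I_n$. Let $(x_i)$ be a bounded sequence in $X$. Let $(g_j)\subset X^*$ be such that $Gx=(g_j(x))_j$ defines a bounded operator $G:X\to\ell_u$ for some $u<\infty$.

For $B\in\mathcal L(X)$ and $i\in I_m$, put
$$
\delta_i(B)=\max_{j\notin I_m}|g_j(Bx_i)|.
$$

**Lemma 1.** *Suppose that operators $T_N\in\mathcal L(X,Y)$, $N\subset\mathbb N$, and a number $0<\alpha<1$ satisfy:*

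1. *$\|T_Nx_i\|\gtrsim1$ for $i\in I_N$;*
2. *$\|T_Nx\|\lesssim\|x\|^{1-\alpha}\sup_{j\in I_N}|g_j(x)|^\alpha$ for $x\in X$;*
3. *$d_m^{-1}\sum_{i\in I_m}\delta_i(B)\to0$ as $m\to\infty$, for every $B\in\mathcal L(X)$.*

*Then the conclusion of Theorem A holds.*

*Proof.* Define seminorms on $\mathcal L(X,Y)$ by $\rho_m(S)=d_m^{-1}\sum_{i\in I_m}\|Sx_i\|$. They satisfy $\rho_m(S)\lesssim\|S\|$ and $\rho_m(AS)\le\|A\|\rho_m(S)$. Hence, for each free ultrafilter $\mathcal U$,
$$
\mathcal J_{\mathcal U}=\Big\{S\in\mathcal L(X,Y):\ S\text{ is FSS and }\lim_{m\to\mathcal U}\rho_m(SB)=0\text{ for all }B\in\mathcal L(X)\Big\}
$$
is a closed ideal.

Each $T_N$ is FSS by condition 2, since $G$ is FSS as a map into $c_0$. If $m\in N$, then $\rho_m(T_N)\gtrsim1$. If $m\notin N$, condition 2 and concavity give
$$
\rho_m(T_NB)\lesssim\|B\|^{1-\alpha}\Big(\frac1{d_m}\sum_{i\in I_m}\delta_i(B)\Big)^\alpha,
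$$
and the right side tends to $0$. Therefore $T_N\in\mathcal J_{\mathcal U}$ if and only if $N\notin\mathcal U$. Distinct ultrafilters are incomparable, so the corresponding ideals are too. ∎

## 3. Proof of Theorem A

Fix $s,u$ with $r<s<u<q$ and $s<2$.

**Lemma 2.** *Given $K\in\mathbb N$, for all sufficiently large $d$ there are unit vectors $f_1,\dots,f_d$ in $E=\ell_p^{3^d}$ and biorthogonal functionals $\varphi_1,\dots,\varphi_d$ of norm one such that, for all $f\in E$ and $\psi\in E^*$:*

* (a) $\sum_i|\psi(f_i)|\le d^{1/s}\|\psi\|$;
* (b) $\sum_{j\in J}|\varphi_j(f)|\lesssim|J|^{1-1/r}\|f\|$ *whenever* $|J|\le K$;
* (c) $\big(\sum_j|\varphi_j(f)|^u\big)^{1/u}\lesssim\|f\|$.

*The implied constants do not depend on $K$ or $d$.*

*Proof.* Put $t=p'>2$. For $d\ge2$, define $\theta\in(0,1)$ by
$$
\theta^{1/p-1/2}=d^{1/2-1/s}.
$$
Let $\xi_1,\dots,\xi_d$ be the coordinates on $\Omega=\{-1,0,1\}^d$, with the product probability for which $\mathbb P(\xi_j=1)=\mathbb P(\xi_j=-1)=\theta/2$. Identify $E$ isometrically with $L_p(\Omega)$, and $E^*$ with $L_t(\Omega)$. Then
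$$
f_j=\theta^{-1/p}\xi_j,\qquad \varphi_j=\theta^{-1/t}\xi_j
$$
are normalized and biorthogonal.

The $f_i$ are orthogonal in $L_2$, with $\|f_i\|_2=d^{1/s-1/2}$. The Cauchy–Schwarz and Bessel inequalities give $\sum_i|\psi(f_i)|\le d^{1/s}\|\psi\|_2\le d^{1/s}\|\psi\|_t$. This is (a).

Next let $|J|=k\ge1$, and let $Z=\sum_{j\in J}\pm\xi_j$ with any fixed signs. Put $v=\theta k$ and $\lambda=\min(1,v^{-1/2})$. Since $\lambda\le1$ and $v\lambda^2\le1$,
$$
\mathbb E\cosh(\lambda Z)=\big(1+\theta(\cosh\lambda-1)\big)^k\le e^{v\lambda^2}\le1+2v\lambda^2.
$$
As $t\ge2$, we have $|z|^t\lesssim\cosh z-1$ for all real $z$. Hence
$$
\mathbb E|Z|^t\lesssim v\lambda^{2-t}=\max(v,v^{t/2}).
$$
Taking $t$-th roots and multiplying by $\theta^{-1/t}$ gives $\|\sum_{j\in J}\pm\varphi_j\|_t\lesssim\max(k^{1/t},\theta^{1/p-1/2}k^{1/2})$. Choose the signs to match those of $\varphi_j(f)$, treating real and imaginary parts separately if necessary. We obtain
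$$
\sum_{j\in J}|\varphi_j(f)|\lesssim\max\big(k^{1-1/p},\,d^{1/2-1/s}k^{1/2}\big)\|f\|. \tag{3}
$$
Since $p\le r$, this gives (b) as soon as $d^{1/2-1/s}K^{1/2}\le1$.

For every $k\le d$, the maximum in (3) is at most $k^{1-1/s}$. Thus the $k$-th largest of the numbers $|\varphi_j(f)|$ is $\lesssim k^{-1/s}\|f\|$. Since $\sum_k k^{-u/s}<\infty$, (c) follows. ∎

**The operators.** Put $d_0=1$. Choose $d_1<d_2<\cdots$ so that Lemma 2 applies with $d=d_n$ and $K=d_{n-1}$, and so that
$$
d_1+\dots+d_{n-1}\le d_n^{1-1/r}. \tag{4}
$$
Partition $\mathbb N$ into sets $I_n$ of sizes $d_n$, and index the $n$-th system from Lemma 2 by $I_n$. Relabel the operators in (1) so that $U_n,V_n$ correspond to dimension $3^{d_n}$. Set
$$
x_j=U_nf_j,\qquad g_j=\varphi_j\circ V_n\qquad(j\in I_n).
$$
These sequences are bounded and biorthogonal. By (c), (1) and $u>r$,
$$
\sum_j|g_j(x)|^u\lesssim\sum_n\|V_nx\|^u\lesssim\|x\|^u. \tag{5}
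$$
Define
$$
T_Nx=\sum_{j\in I_N}g_j(x)\,y_j.
$$
By (2) and (5), the series converges and
$$
\|T_Nx\|\lesssim\Big(\sum_{j\in I_N}|g_j(x)|^q\Big)^{1/q}\lesssim\|x\|^{u/q}\sup_{j\in I_N}|g_j(x)|^{1-u/q}. \tag{6}
$$
Also $T_Nx_i=y_i$ for $i\in I_N$. So conditions 1 and 2 of Lemma 1 hold.

**The average.** Fix $B\in\mathcal L(X)$ and $m\in\mathbb N$. For each $i\in I_m$, choose an index $j\notin I_m$ attaining the maximum $\delta_i(B)$. Let $J$ be the set of chosen indices. Then $J\cap I_m=\emptyset$ and $|J|\le d_m$.

Use (4) for the blocks before $I_m$ and (b) for those after it. By Hölder's inequality and (1),
$$
\sum_{j\in J}|g_j(x)|\lesssim d_m^{1-1/r}\|x\|+\sum_{n>m}|J\cap I_n|^{1-1/r}\|V_nx\|\lesssim d_m^{1-1/r}\|x\|. \tag{7}
$$

Let $g=\sum_{j\in J}\varepsilon_jg_j$, where the $\varepsilon_j$ are independent uniform signs. By (7), $\|g\|\lesssim d_m^{1-1/r}$ for every choice of signs. For $j\in J$ we have $g_j=\mathbb E(\varepsilon_jg)$, so $|g_j(x)|\le\mathbb E|g(x)|$ for all $x$. Applying (a) to $\psi=g\circ B\circ U_m$ now gives
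$$
\frac1{d_m}\sum_{i\in I_m}\delta_i(B)\ \le\ \frac1{d_m}\,\mathbb E\sum_{i\in I_m}|g(Bx_i)|\ \lesssim\ d_m^{1/s-1}\|B\|\,\mathbb E\|g\|\ \lesssim\ d_m^{1/s-1/r}\|B\|. \tag{8}
$$
This tends to $0$ because $s>r$. So condition 3 holds, and Theorem A is proved. ∎

## 4. Proof of Theorem B

We may assume $q<\infty$, by decreasing $q$ if necessary. Put $t=\max(2,r)$ and fix an integer $h>t$. In place of random matrices we use graphs of polynomials, as in DeVore [D].

**One block.** Let $P>h$ be prime. Each of the $P^h$ polynomials of degree less than $h$ over $\mathbb F_P$ gives a unit vector $v_j\in\ell_2(\mathbb F_P^2)=\ell_2^{P^2}$, namely $P^{-1/2}$ times the indicator of its graph.

Distinct graphs share at most $h-1$ points. The Gram matrix of at most $P$ of these vectors therefore has nonnegative entries and row sums at most $h$, so its norm is at most $h$. Thus
$$
\sum_{j\in J}|\langle z,v_j\rangle|^2\le h\|z\|^2\qquad(|J|\le P). \tag{9}
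$$
For a unit vector $z$, the $P$ largest of the numbers $|\langle z,v_j\rangle|^2$ are at most $1$ and have sum at most $h$. Each of the others is at most $h/P$. Consequently, for all $z$,
$$
\sum_j|\langle z,v_j\rangle|^{2h}\le(h+h^h)\|z\|^{2h}. \tag{10}
$$

**The operators.** Choose primes $P_n>h$ with $P_n\ge d_1+\dots+d_{n-1}$, where $d_n=P_n^h$. Partition $\mathbb N$ into sets $I_n$ of sizes $d_n$, and index the $n$-th system by $I_n$. Relabel $U_n,V_n$ to correspond to dimension $P_n^2$. Let $(y_j)_{j\in I_n}$ be a basis of $F_{d_n}$ equivalent to the unit vector basis of $\ell_\infty^{d_n}$, uniformly in $n$. Set
$$
x_j=U_nv_j,\qquad g_j(x)=\langle V_nx,v_j\rangle\quad(j\in I_n),\qquad T_Nx=\sum_{n\in N}\sum_{j\in I_n}g_j(x)y_j.
$$
By (10) and (1), $G$ is bounded from $X$ into $\ell_{2h}$. Condition 1 of Lemma 1 holds because, for $i\in I_m$, we have $g_i(x_i)=1$ and $g_j(x_i)=0$ for $j\notin I_m$. Convergence of the series and condition 2 follow from
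$$
\|T_Nx\|^q\lesssim\sum_{n\in N}\max_{j\in I_n}|g_j(x)|^q\le\sup_{j\in I_N}|g_j(x)|^{q-r}\sum_n\|V_nx\|^r.
$$

**The average.** Fix $m$ and $B$ with $\|B\|\le1$. Choose $J$ as in Section 3, and let $J'$ be its part in the blocks after $I_m$. Then $|J\setminus J'|\le P_m$, and $|J'|\le d_m\le P_n$ for $n>m$. By (9) and (1),
$$
\sum_{j\in J'}|g_j(x)|^t\le h^{t/2}\sum_{n>m}\|V_nx\|^t\lesssim\|x\|^t.
$$
Let $z_j\in\ell_2^{P_m^2}$ represent the functional $g_j\circ B\circ U_m$, so that $\|z_j\|\lesssim1$. As in [FSZ1], expand in the unit vector basis $(e_l)$ and use Hölder's inequality:
$$
\sum_{j\in J}\|z_j\|^t\lesssim P_m+P_m^{t-2}\sum_{l=1}^{P_m^2}\sum_{j\in J'}|g_j(BU_me_l)|^t\lesssim P_m^t.
$$
By (10), and since $2h\ge t$,
$$
\frac1{d_m}\sum_{i\in I_m}\delta_i(B)^{2h}\le\frac1{d_m}\sum_{j\in J}\sum_{i\in I_m}|\langle v_i,z_j\rangle|^{2h}\lesssim\frac1{d_m}\sum_{j\in J}\|z_j\|^{2h}\lesssim P_m^{t-h}\longrightarrow0.
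$$
Jensen's inequality gives condition 3, and Theorem B is proved. ∎

## 5. The classical spaces

Write $\mathsf T_p$ for the $p$-convexified Tsirelson space.

**Corollary** ([FSZ2]; part 2 is due to [JS]). *Let $1<p<q<\infty$. Each of the following has exactly $2^{\mathfrak c}$ closed ideals:*

1. *$\mathcal L(\ell_p,\ell_q)$ and $\mathcal L(\ell_p\oplus\ell_q)$;*
2. *$\mathcal L(L_p[0,1])$, if $p\ne2$;*
3. *$\mathcal L(X,Y)$ and $\mathcal L(X\oplus Y)$, for $X\in\{\ell_p,\mathsf T_p,\mathsf T_{p'}^*\}$ and $Y\in\{\ell_q,\mathsf T_q,\mathsf T_{q'}^*\}$;*
4. *$\mathcal L(\ell_p,c_0)$, $\mathcal L(\ell_p,\ell_\infty)$ and $\mathcal L(\ell_1,\ell_p)$.*

*Proof.* In every case the domain is separable and the target has cardinality $\mathfrak c$. So there are $\mathfrak c$ operators and at most $2^{\mathfrak c}$ ideals.

For the lower bound we use two observations. If $(X,Y)$ satisfies the hypotheses of Theorem A, then so does $(X\oplus Y,X\oplus Y)$. If $X$ and $Y$ are reflexive, taking adjoints matches the closed ideals of $\mathcal L(X,Y)$ bijectively with those of $\mathcal L(Y^*,X^*)$.

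*Part 1.* If $p\ge2$, then $q'<p'\le2$. By duality we may therefore assume $p<2$. The space $\ell_p=(\bigoplus_k\ell_p^k)_{\ell_p}$ has property $(p,p)$, so Theorem A applies.

*Part 2.* Again assume $p<2$. The space $L_p$ contains a complemented copy of $\ell_p$, so it has property $(p,p)$. The Rademacher functions satisfy (2) with $q=2$, because $\|\cdot\|_p\le\|\cdot\|_2$.

*Part 3.* We use the following standard facts about $\mathsf T_p$ [CS]. It is reflexive and has a normalized $1$-unconditional basis $(t_i)$. The vectors $(t_i)_{k<i\le2k}$ are $2$-equivalent to the basis of $\ell_p^k$. Successive blocks satisfy an upper $\ell_p$-estimate and, for each $b>p$, a lower $\ell_b$-estimate.

By these facts and their duals, each listed $X$ has property $(p,r)$ for every $r>p$: use the coordinate intervals $(2^k,2^k+k]$. The basis of each listed $Y$ satisfies (2) with any exponent $a\in(1,q)$ in place of $q$. The pair $(Y^*,X^*)$ is again of the listed form, so we may assume $p<2$. Now choose $p<r<a<q$ with $r<2$, and apply Theorem A.

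*Part 4.* By Khintchine's inequality, $\ell_p^{2^k}$ contains a copy of $\ell_2^k$ with isomorphism and projection constants independent of $k$. Hence $\ell_p$ has property $(2,p)$, and Theorem B with $q=\infty$ covers the first two spaces. Finally, $S\mapsto S^*$ is an isometry of $\mathcal L(\ell_1,\ell_p)$ onto $\mathcal L(\ell_{p'},\ell_\infty)$. Under this map, preimages of distinct closed ideals are distinct closed ideals. ∎
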